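\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{{\rm i}}
\begin{document}
\title{Global Clustering and Fine Splitting of Coupled Forced Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that clusters form in Sakaguchi's model of forced particles with density-dependent damping. On a ring with sufficiently long-ranged interaction, almost every initial state converges to one cluster or to two equal clusters. For arbitrary parameters, the uniform state is unstable, its fastest mode is independent of the forcing, and a small cluster generically either freezes into two equal parts or splits while shrinking as $t^{-1/2}$. Periodic arrays of point clusters on a long ring are unstable but have very long lifetimes. In two dimensions, finely split stripes are nonlinearly stable. The amplitude and waveform of the forcing are arbitrary.
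\end{abstract}
\maketitle

Particles shaken in a fluid often gather into bands perpendicular to the direction of shaking. A classical example is the striation of dust in Kundt's tube~\cite{Andrade}. Similar bands occur in vibrated mixtures of immersed grains~\cite{Sanchez} and among spheres in an oscillating flow~\cite{Overveld}. In mixtures they have been attributed to the different response of the two species, and Pooley and Yeomans derived an instability threshold for a continuum model of this mechanism~\cite{Pooley}. Recently, Sakaguchi proposed a model with a single species, in which the damping of a particle is enhanced by its neighbors~\cite{Sakaguchi}. He computed the growth rates of the uniform state numerically for three sets of parameters. His simulations produced periodic clusters in one dimension and stripes, some of them finely split, in two dimensions. To our knowledge, neither the instability nor the clustering has been established analytically.

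We derive four results for this model. Result (I) settles the linear problem for all parameters, and (II) describes the nonlinear motion near a cluster. The main result (III) is a global convergence theorem for long-ranged interaction, and (IV) concerns stripes. All four apply to the full equations of motion. For $N\ge3$ particles on a ring of length $L$, these are
\begin{equation}
\ddot x_i=f(t)-b_i(x)\dot x_i,\qquad b_i(x)=\sum_{j=1}^NK(x_i-x_j),
\label{model}
\end{equation}
where
\begin{equation}
K(x)=\alpha\sum_{n\in\mathbb Z}e^{-(x+nL)^2/D}
=\frac{\alpha\sqrt{\pi D}}{L}\Big(1+2\sum_{m\ge1}\epsilon^{m^2}\cos\frac{2\pi mx}{L}\Big),\qquad \epsilon=e^{-\pi^2D/L^2},
\label{kernel}
\end{equation}
and $\alpha,D>0$. A solution on the ring is thus an $L$-periodic pattern on the infinite line. The force $f\not\equiv0$ is any smooth function with period $T$ and zero mean; in Ref.~\cite{Sakaguchi} it is $F\sin\omega t$. For $0<q<1$, Jacobi's product
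\begin{equation}
\sum_{m\in\mathbb Z}q^{m^2}\cos m\theta=\prod_{m\ge1}(1-q^{2m})(1+2q^{2m-1}\cos\theta+q^{4m-2})
\label{jacobi}
\end{equation}
is positive and has a negative derivative on $0<\theta<\pi$. In particular, $K'<0$ on $(0,L/2)$. Below, a bar denotes the time average, $\av{\cdot}$ the average over all particle indices that are not fixed, and $\|u\|=\av{u^2}^{1/2}$. The symbols $\gtrsim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants, which may depend on $N$.

We call a configuration balanced if all $b_i$ have the same value $\beta$. Examples are the uniform lattice, the single cluster in which all particles coincide, and, for even $N$, the \emph{doublet} of two point clusters with $N/2$ particles each at any separation. Let $v$ and $w$ be the periodic solutions of
\begin{equation}
\dot v+\beta v=f,\qquad \dot w+\beta w=v,\qquad\text{and put}\quad \chi=\overline{w^2}/\beta>0 .
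\end{equation}
Both have zero mean, and $\chi=F^2/\{2\beta(\omega^2+\beta^2)^2\}$ for sinusoidal forcing. A balanced configuration moving rigidly with velocity $v$ is a $T$-periodic solution. Its perturbations satisfy $\delta\ddot x+\beta\,\delta\dot x+vJ\delta x=0$, where
\begin{equation}
(Ju)_i=\sum_jK'(x_i-x_j)(u_i-u_j)
\end{equation}
is the Jacobian of $b$. By triangularizing $J$, the Floquet multipliers are found from
\begin{equation}
\ddot z+\beta\dot z+\mu v(t)z=0,
\label{hill}
\end{equation}
where $\mu$ runs over the eigenvalues of $J$. For the lattice these are imaginary, and the following statement applies.

\medskip
(I) \emph{For $\mu=\pm\ii\gamma$ with real $\gamma\ne0$, Eq.~(\ref{hill}) has exactly one growing Floquet mode. Its growth rate $\lambda$ is a strictly increasing concave function of $\gamma^2$, and $0<\lambda\le\chi\gamma^2$.}
\medskip

For small $\mu$, consider the Floquet solution that continues $z=1$. Its logarithmic derivative $q=\dot z/z$ is periodic and satisfies
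\begin{equation}
\dot q+\beta q+q^2=-\mu v,\qquad\text{so that}\qquad \beta\overline q=-\overline{q^2}.
\label{riccati}
\end{equation}
Hence $q=-\mu w+O(\mu^2)$ and $\lambda=\chi\gamma^2+O(\gamma^3)$. For general $\mu$, the function $Z=e^{\beta t/2}z$ obeys $-\ddot Z+\beta^2Z/4=\mu vZ$, a left-definite Hill equation of a well-studied type~\cite{Gesztesy}. Let $\Lambda^{\pm1}$ with $|\Lambda|\ge1$ be its multipliers. The trace $\mathcal D(\mu)=\Lambda+\Lambda^{-1}$ is an entire function of order at most $1/2$. If $\mathcal D(\mu)=2\cos\vartheta$ with real $\vartheta$, there is a solution with $Z(t+T)=e^{\ii\vartheta}Z(t)$, and
\[
0<\int_0^T\Big(|\dot Z|^2+\frac{\beta^2}{4}|Z|^2\Big)dt=\mu\int_0^Tv|Z|^2dt .
\]
The roots $\mu_n(\vartheta)$ are therefore real and nonzero, and Hadamard's theorem gives $\mathcal D(\mu)-2\cos\vartheta=\{\mathcal D(0)-2\cos\vartheta\}\prod_n(1-\mu/\mu_n)$. We insert this in Jensen's formula $\ln|\Lambda|=\pi^{-1}\int_0^\pi\ln|\mathcal D-2\cos\vartheta|\,d\vartheta$. Since $\ln\Lambda=\beta T/2$ at $\mu=0$, we obtain
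\begin{equation}
\lambda=\frac{\ln|\Lambda|}{T}-\frac\beta2=\frac1{2\pi T}\int_0^\pi\sum_n\ln\Big(1+\frac{\gamma^2}{\mu_n(\vartheta)^2}\Big)d\vartheta ,
\end{equation}
which is a version of the Thouless formula~\cite{Thouless}. Every term is strictly increasing and concave in $\gamma^2$, and the total slope at the origin is $\chi>0$. The other mode has the rate $-\beta-\lambda$. This proves (I).

For the lattice with spacing $d=L/N$, the mode $e^{\ii kdj}$ has $\mu=-\ii\gamma_k$, where $\gamma_k$ is the coefficient found in Ref.~\cite{Sakaguchi}. It can be written as
\begin{equation}
\gamma_k=-\frac{2\alpha}{D}\frac{\partial}{\partial k}\sum_{m\in\mathbb Z}e^{-m^2d^2/D}\cos(kdm)
=\frac{\alpha\sqrt{\pi D}}{d}\sum_{n\in\mathbb Z}k_ne^{-Dk_n^2/4},\qquad k_n=k+\frac{2\pi n}{d}.
\end{equation}
By Eq.~(\ref{jacobi}), $\gamma_k>0$ for $0<k<\pi/d$. All these modes grow, and the fastest one is exactly the one that maximizes $\gamma_k$, whatever $f$ and $\alpha$ are. Up to corrections exponentially small in $D/d^2$, the peak lies at
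\begin{equation}
k=\sqrt{2/D}.
\end{equation}
This gives $4.47$ for $D=0.1$ and $2.83$ for $D=0.25$, where the numerical estimates in Ref.~\cite{Sakaguchi} are $4.45$ and $2.95$.

The nonlinear problem can be reduced to a map for the positions. We write $b=\beta+g$, pass to the frame moving with velocity $v$, and denote the positions in that frame by $y$. With products taken componentwise,
\begin{equation}
\dot y=p,\qquad \dot p+\beta p=-(v+p)\,g(y).
\label{frame}
\end{equation}
We consider two settings in which $g$ is small. In the \emph{global} setting, $\beta=N\alpha\sqrt{\pi D}/L$ is fixed and $\epsilon$ is small, so that $g=O(\epsilon)$ everywhere. In the \emph{local} setting, the parameters are arbitrary and $y$ is near a balanced configuration with $J=0$. Such configurations include the single cluster, denoted by $\mathsf S$, and the doublets of separation $L/2$, denoted by $\mathsf A$. Then $g=O(\|u\|^2)$, where $u$ is the deviation of $y$ with its mean removed.

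We apply the following standard theorem~\cite{Fenichel,HPS,Chow} to the time-$T$ map. A compact manifold of fixed points whose normal multipliers lie inside the unit circle persists under small perturbations as a unique invariant manifold, which is jointly smooth in the point and the parameter. A fixed neighborhood is projected onto it by a smooth submersion commuting with the map, and each orbit approaches the orbit of its projection exponentially. Apart from uniqueness, the same holds locally for the center manifold of a fixed point whose multipliers are equal to 1 or lie inside the unit circle. Here smooth means $C^k$ for any prescribed finite $k$. The manifolds contain all nearby fixed points and can be chosen to respect permutations and translations. Since the projection is a submersion, the preimage of a set of measure zero has measure zero.

In both settings we thus have an invariant graph $p=P(y,t)$, periodic in $t$, and a reduced time-$T$ map $y\mapsto\Phi(y)$. In the global setting the graph attracts every solution, because Eq.~(\ref{frame}) implies $p=O(\epsilon)$ after a finite time. The invariance condition is
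\[
(\partial_t+\beta)P=-vg-gP-(\partial_yP)P .
\]
Its leading solution is $P=-wg$. One iteration gives $(\partial_t+\beta)(P+wg)=wg^2-w^2Jg+O(\mathcal E)$, where $\mathcal E=\epsilon^3$ globally and $\mathcal E=\|u\|^4$ locally. Hence $\overline P=-\chi Jg+O(\mathcal E)$. When $\dot y=P$ is integrated over a period, the variation of $y$ adds the term $Jg\int_0^Tw(t)\int_0^tw(t')\,dt'dt$, which is zero. Therefore
\begin{equation}
\Phi(y)=y-\chi T\,J(y)g(y)+O(\mathcal E).
\label{map}
\end{equation}

The leading term of Eq.~(\ref{map}) has lines of zeros, near which the remainder must be controlled by symmetry. Let $\mathsf B$ be the set of all doublets and single clusters, and let $\rho$ be the distance from $\mathsf B$. Points of $\mathsf B$ are balanced, so they are exact fixed points of $\Phi$. Suppose that a smooth function $E$ is invariant under permutations and translations and vanishes on $\mathsf B$. At a point of $\mathsf B$, its gradient is unchanged by permutations within each cluster. The gradient is thus tangent to $\mathsf B$, and so it is zero. Taylor's formula from the nearest point of $\mathsf B$ gives $E=O(\rho^2)$. If also $E=O(\|u\|^m)$ near $\mathsf S$ or $\mathsf A$, its second derivatives are $O(\|u\|^{m-2})$ there, and
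\begin{equation}
E=O(\|u\|^{m-2}\rho^2).
\label{sym}
\end{equation}
We first use this to find the motion near a cluster, which the linear analysis leaves undecided because $J=0$.

\medskip
(II) \emph{For all parameters, including $L=\infty$, the single cluster is Lyapunov stable. Almost every nearby solution behaves in one of two ways. Either it converges exponentially to a doublet of positive separation, which requires even $N$, or its width is $\asymp t^{-1/2}$. In the second case, all particles but at most one lie within $o(t^{-1/2})$ of the leftmost or the rightmost particle.}
\medskip

Put $m_k=\av{u^k}$ and $R=\|u\|$. Since $g_i=\frac12NK''(0)(u_i^2+m_2)+O(R^4)$, Eq.~(\ref{map}) becomes
\begin{equation}
\Phi_i=y_i-\kappa\,(u_i^3-m_2u_i+m_3)+O(R^4),\qquad \kappa=\tfrac12\chi TN^2K''(0)^2>0 .
\label{cubic}
\end{equation}
Cubic systems with permutation symmetry are known to favor two-cluster states~\cite{Elmhirst,Fiedler}. Here the linear term is absent and the remainder has to be followed for infinite time. Applying Eq.~(\ref{sym}) to the remainder in the variance and to the shift of the center, we find
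\begin{equation}
m_2\circ\Phi-m_2=-2\kappa(m_4-m_2^2)+O(R^3\rho^2),\qquad \av{\Phi(y)-y}=O(R\rho^2).
\label{var}
\end{equation}
Let $\sigma_i=\pm1$ be the sign of $u_i$. If $\av\sigma=0$, then $\|u-R\sigma\|\ge\rho$. Otherwise $\|u-R\sigma\|\ge R|\av\sigma|\ge\rho/N$. Hence
\begin{equation}
m_4-m_2^2=\av{(u^2-R^2)^2}\ge R^2\|u-R\sigma\|^2\ge R^2\rho^2/N^2 .
\label{kurt}
\end{equation}
It follows that $R-R\circ\Phi\gtrsim R\rho^2$. Thus $R$ never increases, and the total shift of the center is bounded by a multiple of the initial $R$. This proves stability.

The remainder in $\Phi_i-\Phi_j$ vanishes for $y_i=y_j$ and has a gradient $O(R^3)$. Differences therefore factorize, as in Ref.~\cite{Fiedler}:
\begin{equation}
\Phi_i-\Phi_j=(u_i-u_j)\{1-\kappa\Gamma_{ij}+O(R^3)\},\qquad \Gamma_{ij}=u_i^2+u_iu_j+u_j^2-m_2 .
\label{diff}
\end{equation}
In particular, the order of the particles is preserved. Discarding a set of measure zero, we take $u_1<\dots<u_N$ and put $S=u_N-u_1\asymp R$.

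Suppose that at some step the particles form two equal halves whose larger diameter is $\tau S$, with $\tau$ below a small fixed constant. Then $u_i=\pm R+O(\tau R)$, so that $\Gamma_{ij}=\{2+O(\tau)\}R^2$ within a half and $\Gamma_{ij}=O(\tau R^2)$ between the halves. From then on, each step multiplies $\tau$ by at most $1-\kappa R^2$, and the sum of $\tau R^2$ over all steps is finite. On the other hand, $\Phi(y)-y$ vanishes on $\mathsf B$ and has a derivative $O(R^2)$, so it is $O(\tau R^3)$. Hence $\ln R$ converges. Both $\tau$ and the steps then decay geometrically, which is the first alternative.

If this never happens, $\rho\gtrsim R$ at every step $n$. Equations (\ref{var}) and (\ref{kurt}) show that the increments of $R^{-2}$ are $\asymp1$, so that $R\asymp n^{-1/2}$. To find the shape we use cross ratios, which are constants of motion for sinusoidally coupled phases~\cite{Marvel} but are almost monotone here. For $1<i<j<N$, put
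\[
X=\frac{(u_i-u_1)(u_N-u_j)}{(u_j-u_i)S},\qquad Y=\frac{(u_i-u_1)(u_N-u_j)}{S^2}\le X .
\]
We have $\Gamma_{1i}+\Gamma_{jN}-\Gamma_{ij}-\Gamma_{1N}=(u_j-u_1)(u_N-u_i)\ge YS^2$. By Eq.~(\ref{diff}), the increment of $\ln X$ is at most $-\kappa YS^2+O(n^{-3/2})$. If $\sum_nY_n/n$ diverges, then $X\to0$ and hence $Y\to0$. If it converges, then $Y\to0$ again, because $Y_{n+1}-Y_n=O(1/n)$. Thus no two particles are both at a distance greater than $o(S)$ from the two edges. Within a period the relative positions change only by $O(R^2)$, and the true solution is exponentially close to its projection. This proves (II).

We now come to the main result, in which the initial state is unrestricted.

\medskip
(III) \emph{Fix $N$, $L$, $f$, and the mean damping $\beta=N\alpha\sqrt{\pi D}/L$. If $D$ is sufficiently large, then for Lebesgue almost all initial positions and velocities, the differences $x_i-x_j$ converge on the ring as $t\to\infty$. The limit is a single cluster or a doublet. For odd $N$ it is a single cluster, which is approached with width $\asymp t^{-1/2}$ as in} (II).
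\medskip

In particular, almost every $L$-periodic perturbation of the uniform lattice, however small, develops into a spatially periodic cluster pattern.

For the proof we put $\theta_i=2\pi y_i/L$ and work modulo rotations. We introduce the Kuramoto order parameter $re^{\ii\psi}=\av{e^{\ii\theta}}$~\cite{Kuramoto} and write $\zeta_i=c_i+\ii s_i=e^{\ii(\theta_i-\psi)}$, so that $\av c=r$ and $\av s=0$. Since $g_i=2\beta\epsilon rc_i+O(\epsilon^4)$, Eq.~(\ref{map}) reads
\begin{equation}
\Phi(\theta)=\theta+hH(\theta,\epsilon),\qquad H(\theta,0)=G,\qquad G_i=r\{rs_ic_i-\av{c^2}s_i+\av{sc}c_i\},
\label{G}
\end{equation}
where $h=\chi T(4\pi\beta\epsilon/L)^2$ and $H$ is smooth. For small $\epsilon$, $\Phi$ is a diffeomorphism. We also need
\[
\Delta=\av{c^2}\av{s^2}-\av{sc}^2=\tfrac12\av{\sin^2(\theta_i-\theta_j)} .
\]
Near $\mathsf S$ and $\mathsf A$ we have $\Delta=\|u\|^2+O(\|u\|^4)$, and $r=\Delta=0$ holds only at the points $\mathsf A$. The global manifold is a center manifold at $\mathsf S$ and $\mathsf A$, so the local form of Eq.~(\ref{map}) gives $H=O(\|u\|^3)$ there for every small $\epsilon$. By smoothness in $\epsilon$,
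\begin{equation}
H-G=O(\epsilon\|u\|^3),\qquad \partial_\theta(H-G)=O(\epsilon\|u\|^2)\qquad\text{near $\mathsf S$ and $\mathsf A$}.
\label{flat}
\end{equation}
All constants in this proof are independent of $\epsilon$. We show in turn that $r$ increases along $G$, that almost every orbit of $\Phi$ leaves the nearly uniform states for good, and that $\Phi$ has an exact Lyapunov function in the remaining region.

First, Eq.~(\ref{G}) gives
\[
G\cdot\nabla r^2=-2r\av{sG}=2r^2Q,\qquad
4Q=4\Delta-4r\av{s^2c}=1-r^2-|\av{\zeta^2}|^2+r\,{\rm Re}\av{\zeta^3}.
\]
For $r<1$, define $\nu$ by $\av{\zeta^2}=r^2+(1-r^2)\nu$, and put $\varphi=\zeta-r-\nu(\zeta^*-r)$. Up to conventions, $\nu$ is the second Verblunsky coefficient of the phase distribution and $\zeta\varphi$ is its second Szeg\H{o} polynomial~\cite{Simon}; such variables have also been used for phase oscillators by Tokunaga~\cite{Tokunaga}. Expansion gives $\av{|\varphi|^2}=(1-r^2)(1-|\nu|^2)$ and $\av{\zeta\varphi^2}=\av{\zeta^3}-r^3-r(1-r^2)(2\nu-\nu^2)$, from which
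\begin{equation}
4Q=\av{|\varphi|^2}+r\,{\rm Re}\av{\zeta\varphi^2}+2r^2(1-r^2)({\rm Im}\,\nu)^2 .
\end{equation}
The determinant of the covariance matrix of $(c,s)$ is
\begin{equation}
\Sigma=\Delta-r^2\av{s^2}=\tfrac14(1-r^2)\av{|\varphi|^2}=\tfrac1{24}\av{|\zeta_i-\zeta_j|^2|\zeta_j-\zeta_k|^2|\zeta_k-\zeta_i|^2},
\label{Sigma}
\end{equation}
where the last form is the Cauchy--Binet formula for the Gram matrix of $1,c,s$. Using $|\av{\zeta\varphi^2}|\le\av{|\varphi|^2}$ and $(1-r^2)\,{\rm Im}\,\nu=2\av{sc}$, we obtain
\begin{equation}
Q\ge\frac{\Sigma}{1+r}+\frac{2r^2\av{sc}^2}{1-r^2}\ge0 .
\label{Q}
\end{equation}
If $Q=0$ and $0<r<1$, then $\Sigma=0$, so there are just two clusters, with sizes $n_1,n_2$ and positions $\zeta_1,\zeta_2$. The conditions $\av s=\av{sc}=0$ give $s_1(c_1-c_2)=0$. The state is therefore a doublet or a pair of antipodal clusters with $n_1>n_2$. We denote the finitely many states of the latter kind by $\mathsf U$.

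Second, we show that for a small fixed $\delta\le1/N$, the region
\[
\Omega=\{r^2>\delta\Delta\}
\]
is mapped into itself and is entered by almost every orbit. The Cauchy--Schwarz inequality and Eq.~(\ref{G}) give
\begin{equation}
|G\cdot\nabla\Delta|\le2\sqrt\Delta\,\|G\|,\qquad \|G\|\le\|rc\|(\sqrt\Delta+r).
\label{dDelta}
\end{equation}
Near $\mathsf A$ we write $e^{\ii\theta_j}=\sigma_je^{\ii u_j}$ with $\sigma_j=\pm1$ and $\av\sigma=0$. Then $rc_j=\sigma_j\{\av{\sigma\cos u}\cos u_j+\av{\sigma\sin u}\sin u_j\}$, so that $\|rc\|\le\|u\|^2/2+r\|u\|$. Fix a neighborhood of the points $\mathsf A$ in which $\|u\|^2\le1.1\Delta$. Outside it, $\Delta$ has a positive lower bound on the set $r^2\le\Delta$, and we use $\|rc\|\le r$. For small $\delta$, these two estimates give $\|rc\|\le0.6\Delta$ whenever $r^2\le2\delta\Delta$. On this set Eqs.~(\ref{Sigma})--(\ref{dDelta}) then yield $Q\ge0.9\Delta$ and $|G\cdot\nabla\Delta|\le1.3\Delta^2$. Consequently,
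\[
G\cdot\nabla(r^2-\delta\Delta)\ge\tfrac12\delta\Delta^2\qquad\text{for }\delta\Delta<r^2\le2\delta\Delta .
\]
In this layer, the exact increment of $r^2-\delta\Delta$ divided by $h$ differs from the left side by $O(\epsilon\Delta^2)$. This follows from Eq.~(\ref{flat}) near $\mathsf A$ and from the lower bound on $\Delta$ elsewhere. The layer is thus mapped into $\Omega$ for small $\epsilon$. Where $r^2>2\delta\Delta$, the step is $O(hr)$, which cannot change the sign of the Lipschitz function $r-\sqrt{\delta\Delta}$. Hence $\Phi(\Omega)\subset\Omega$.

The complement of $\Omega$ is treated by a volume argument. Differentiating $G_i=N^{-1}\sum_j\sin(\theta_i-\theta_j)(rc_i-rc_j)$ with $rc_i=N^{-1}\sum_j\cos(\theta_i-\theta_j)$, we find
\begin{equation}
{\rm div}\,G=2\Delta-Nr^2\av{s^2}\ge\Delta\qquad\text{outside }\Omega .
\end{equation}
There $\det\partial_\theta\Phi=1+h\{{\rm div}\,G+O(\epsilon\Delta)\}$, again by Eq.~(\ref{flat}), and this exceeds 1 except at $\mathsf A$. The points that never enter $\Omega$ form a compact set which $\Phi$ maps injectively into itself. If this set had positive volume, its image would have a larger volume. It therefore has measure zero.

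Third, we consider the exact increment $E=(r^2\circ\Phi-r^2)/h$ on the closure of $\Omega$. It is smooth in $(\theta,\epsilon)$, and at $\epsilon=0$ it equals $2r^2Q$, whose zeros there lie in $\mathsf B$ and $\mathsf U$. The function $(E-2r^2Q)/\epsilon$ is symmetric and vanishes on $\mathsf B$. It is $O(\|u\|^4)$ at $\mathsf S$ and $\mathsf A$, because these are critical points of $r^2$. Equation (\ref{sym}) gives
\[
E=2r^2Q+O(\epsilon\Delta\rho^2)
\]
in a fixed neighborhood of $\mathsf B$. Near $\mathsf S$, expansion in the phase deviations and Eq.~(\ref{sym}) give $2r^2Q=m_4-m_2^2+O(R^3\rho^2)$, which is $\gtrsim\Delta\rho^2$ by Eq.~(\ref{kurt}). Near the rest of $\mathsf B$, the last form in Eq.~(\ref{Sigma}) gives $Q\gtrsim\rho^2$, and $r^2\ge\delta\Delta$ leads to the same bound. Hence $E\gtrsim\Delta\rho^2$ near $\mathsf B$ for small $\epsilon$.

The states $\mathsf U$ are not balanced and may be displaced by the remainder. The linearization of $G$ at $\mathsf U$ has the eigenvalue $-r(1-r)$ for splitting the large cluster, $r(1+r)$ for splitting the small one, and $2r^2$ for changing their separation. Thus $\Phi$ has an unstable hyperbolic fixed point $\mathsf U_\epsilon=\mathsf U+O(\epsilon)$, whose stable manifold has measure zero. Moreover, the Hessian of $Q$ at $\mathsf U$ is positive definite by Eq.~(\ref{Q}). Indeed, $\Sigma$ controls the variances within the clusters, and $\av{sc}$ has the nonzero slope $\pm2n_1n_2/(N^2r)$ with respect to the separation. We define $V=r^2$ away from $\mathsf U$, and $V(\theta)=r^2\big(\theta-\eta(\theta)(\mathsf U_\epsilon-\mathsf U)\big)$ near $\mathsf U$, where the fixed cutoff $\eta$ equals 1 around $\mathsf U$. Since $\mathsf U$ is a critical point of $r^2$, the fixed point $\mathsf U_\epsilon$ is a critical point of $V$. The function $(V\circ\Phi-V)/h$ therefore vanishes at $\mathsf U_\epsilon$ together with its gradient. It differs from $2r^2Q$ by $O(\epsilon)$ in $C^2$, so it is positive at all other points of a fixed neighborhood.

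On the remaining compact part of the closure of $\Omega$, $2r^2Q$ has a positive minimum. We conclude that for small $\epsilon$, $V\circ\Phi\ge V$ on the closure of $\Omega$, with equality only on $\mathsf B$ and at the points $\mathsf U_\epsilon$. All limit points of an orbit in $\Omega$ are among these fixed points and have the same value of $V$. They are finite in number, since a doublet of separation $a$ has $V=\cos^2(\pi a/L)$. The steps tend to zero, so the orbit converges to one of them. Almost no orbit converges to a point $\mathsf U_\epsilon$. Passing back to Eq.~(\ref{model}) by the projection and applying (II) completes the proof of (III).

Patterns of several clusters on a long ring behave differently. An equally spaced array of $M$ point clusters with $n$ particles each is a lattice with $\alpha$ replaced by $n\alpha$. By (II) it is stable against perturbations with its own spatial period. By (I), however, it is unstable against longer waves whenever $M\ge3$.

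Such patterns nevertheless last very long. Consider any given number of groups of given sizes, whose centers are at least a large distance $\ell$ apart. Let each group start, in position and velocity, within $\delta_0$ of its single-cluster solution for $L=\infty$. While the groups stay in fixed small neighborhoods of these solutions, the other groups and the periodic images change $b_i$ by $O(\xi)$. Here $\xi=e^{-(\ell-\ell_0)^2/D}$, and the constant $\ell_0$ accounts for the oscillation amplitudes and the size of the neighborhoods. Up to errors $O(\xi)$, one period has three effects on a group. Its distance from the center manifold, in an adapted norm, contracts by a fixed factor. The width $R$ of its projection decreases by an amount $\gtrsim R\rho^2$. Its center moves by $O(R\rho^2)$ plus a multiple of that distance. Summing over periods, we find that the distance, the width, and the displacement are all $O(\delta_0+\xi t)$. For small $\delta_0$, the pattern therefore survives for a time
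\begin{equation}
t\gtrsim e^{(\ell-\ell_0)^2/D}.
\end{equation}
This is consistent with the constant number of clusters reported in Ref.~\cite{Sakaguchi}.

The two-dimensional model of Ref.~\cite{Sakaguchi} consists of parallel rows a distance $d$ apart, and we take it to be periodic in both directions. A particle $m$ rows away contributes $e^{-m^2d^2/D}K(x-x')$ to the damping. Put $W(k_y)=\sum_{m\in\mathbb Z}e^{-m^2d^2/D}\cos(k_ydm)$. Equation (\ref{jacobi}) shows that $0<W(k_y)<W(0)$ for $0<|k_y|\le\pi/d$. The uniform state has $\mu=-\ii\gamma_{k_x}W(k_y)$, so by (I) its fastest mode has $k_y=0$ for all parameters. Now let every row contain $2n$ particles, with $n$ of them at $x=0$ and $n$ at $x=a$. This split stripe is balanced, with $\beta=nW(0)\{K(0)+K(a)\}$.

\medskip
(IV) \emph{Suppose that $0<a<L/2$ and}
\begin{equation}
4|K'(a)|\max_t|v|<\beta\{K(0)+K(a)\},
\label{cond}
\end{equation}
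\emph{as is the case for all sufficiently small $a$. Then every solution starting near the split stripe converges exponentially to a straight split stripe with nearby position and separation.}
\medskip

Put $\mu_0=nW(0)K'(a)\ne0$. Perturbations with zero sum within each group of $n$ coincident particles have the eigenvalues $\pm\mu_0$. On displacements of whole groups with wavenumber $k_y$, $J$ acts as
\[
\mu_0\begin{pmatrix}1&-W(k_y)/W(0)\\ W(k_y)/W(0)&-1\end{pmatrix},\qquad\text{with}\quad \mu=\pm\mu_0\sqrt{1-W(k_y)^2/W(0)^2}.
\]
All eigenvalues are real, and only the two with $k_y=0$ vanish. By Eq.~(\ref{cond}), the coefficient in $\ddot Z=(\beta^2/4-\mu v)Z$ is positive. The monodromy matrix then has positive entries, and by Perron's theorem the dominant Floquet solution is positive. Equation (\ref{riccati}) applies to this solution with real $q$, and its exponent $\overline q=-\overline{q^2}/\beta$ is negative for $\mu\ne0$. Thus the multiplier 1 has algebraic multiplicity two, and all other multipliers lie inside the unit circle. The split stripes form a two-dimensional family of fixed points of the time-$T$ map, so this family is the center manifold. The invariant manifold theorem now gives (IV).

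In conclusion, density-dependent damping destabilizes the uniform state under every periodic force of zero mean, and the interaction kernel and the lattice spacing alone select the fastest wavelength. For long-ranged interaction we have followed the nonlinear motion from almost every initial state to its final clusters. The required size of $D/L^2$ is not explicit and may depend on $N$, $\beta$, and $f$. In particular, (III) does not establish global convergence at the fastest wavelength of the infinite line, for which $\epsilon=e^{-1/2}$, whereas (I), (II), and (IV) have no restriction on $D$. Results (II) and (IV) show that splitting is an intrinsic feature of the model, and they suggest an explanation for the split stripes seen in Ref.~\cite{Sakaguchi}. The independence of the wavelength from the forcing and the law $t^{-1/2}$ could serve to test whether this mechanism operates in experiments such as Kundt's.

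\end{document}
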